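\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\HCS}{\mathit{HCS}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\EA}{\mathit{EA}}
\newcommand{\TFNP}{\mathbf{TFNP}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Bit}{\mathsf{Bit}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Tok}{\mathsf{Tok}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\rej}{\mathsf{rej}}

\title{On provability and reducibility of\\ Herbrand consistency search problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

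\begin{document}
\maketitle

\begin{abstract}
For a consistent prenex sentence $\Phi$, the problem $\HCS(\Phi)$ is to
satisfy a given finite set of instances of the Skolem form of $\Phi$.
Pudl\'ak asked whether $\Phi\vdash\Psi$ implies that $\HCS(\Psi)$ is
polynomially reducible to $\HCS(\Phi)$. We settle this question for every
quantifier prefix of $\Psi$. The answer is positive for the prefixes
$\exists^*\forall^*$ and $\exists^*\forall\exists^*$. For every other
prefix and every total polynomial search problem $R$, there are logically
equivalent $\Phi$ and $\Psi$ such that $\HCS(\Phi)$ is solvable in
polynomial time while $R$ is reducible to $\HCS(\Psi)$. We then determine
the class of problems obtained from all theorems of a sequential theory
$T$. It consists of the problems reducible to those provably total in
elementary arithmetic with the restricted consistency statements for $T$.
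We also address Pudl\'ak's two other questions, on the provable totality
of $\HCS(T)$ and on recovering provability from reducibility.
\end{abstract}

\section{Introduction}

Let $\Phi$ be a consistent sentence in prenex form and let
$\forall\bar x\,\phi(\bar x)$ be its Skolem form. By Herbrand's theorem,
every finite conjunction of term instances of $\phi$ is a satisfiable
propositional formula, so finding a satisfying assignment is a total
search problem. Pudl\'ak~\cite{P15} named it the \emph{Herbrand
consistency search} for $\Phi$, $\HCS(\Phi)$, and showed that every total
polynomial search problem is reducible to a problem of this form. His
purpose was to connect the logical strength of $\Phi$ with the complexity
of $\HCS(\Phi)$. He left open three questions about this connection.

\medskip
1. Does $\Phi\vdash\Psi$ imply that $\HCS(\Psi)$ is reducible to
$\HCS(\Phi)$? He regarded this as the most important question, and gave
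positive answers for universal and existential $\Psi$. In case of a
negative answer, he proposed to consider the search problems of all
consequences of $\Phi$ together.

2. Let $T$ be a finitely axiomatized theory that can formalize polynomial
time computations. Is $\HCS(T)$ reducible to a problem provably total in
$T$? He expected a negative answer.

3. Does reducibility imply provability, at least in special cases?

\medskip
In this paper we answer the first question for every quantifier prefix of
$\Psi$ (Theorem~\ref{t-main}). For the prefixes $\exists^*\forall^*$ and
$\exists^*\forall\exists^*$, provability implies reducibility. For all
other prefixes it fails as badly as possible: a sentence whose problem is
solvable in polynomial time can be logically equivalent to a sentence
whose problem is as hard as we wish. Thus the answer to the first
question is positive if and only if $\TFNP=\FP$, that is, if and only if
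all total polynomial search problems are solvable in polynomial time.

This leads us to the class $\cH(T)$ of problems reducible to
$\HCS(\alpha)$ for some theorem $\alpha$ of $T$. We show that this class
does reflect logical strength. It is monotone with respect to
interpretability, and for every sequential theory it is the class of
search problems of an explicit arithmetical theory
(Theorem~\ref{t-class}). For Peano Arithmetic and Zermelo--Fraenkel set
theory it coincides with the class given by their provably total search
problems.

The other two questions turn out to be tied to Pudl\'ak's conjecture that
there is no complete total polynomial search problem. The conjecture
holds if and only if there are arbitrarily strong theories for which the
second question has a negative answer (Proposition~\ref{p-neg}). On the
other hand, assuming a lower bound on the lengths of proofs of
tautologies, we construct a sound theory for which the answer is positive
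under every axiomatization (Theorem~\ref{t-pos}). We do not know how to
remove this assumption. As for the third question, the conjecture holds
if and only if provability between universal sentences is the same as
reducibility in all contexts (Theorem~\ref{t-conv}).

Our encoding of computations is a two-variable version of the one
in~\cite{P15}. Baaz and Leitsch~\cite{BL} showed that the choice of a
prenex form can greatly affect the \emph{size} of Herbrand disjunctions.
Here we compare two fixed sentences and ask how hard it is to
\emph{satisfy} their instances. Section~\ref{s-class} rests on results of
Solovay, Wilkie, Paris, Pudl\'ak and Visser about cuts and
interpretations. What is new there is the passage from interpretations to
reductions and the resulting description of $\cH(T)$.

\section{Preliminaries}

We follow the conventions of~\cite{P15}. The logic is without equality.
If a theory uses equality, we treat it as an ordinary relation symbol and
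count its axioms among the axioms of the theory. Languages are finite,
and terms are written out as strings. We denote the Skolem form of a
prenex sentence $\Phi$ by $\Sk(\Phi)$. A conjunction of prenex sentences
is skolemized conjunct by conjunct, with different new symbols.

\begin{definition}
Let $\Phi$ be a consistent conjunction of prenex sentences and let
$\phi(\bar x)$ be the matrix of $\Sk(\Phi)$. An input of $\HCS(\Phi)$ is
a list of tuples of terms $\bar\tau_1,\dots,\bar\tau_N$. A solution is a
truth assignment to atomic formulas that satisfies
$\bigwedge_i\phi(\bar\tau_i)$.
\end{definition}

The terms may contain variables. As observed in~\cite{P15}, we may also
allow function symbols foreign to $\Sk(\Phi)$. Indeed, replacing the
maximal subterms that begin with a foreign symbol by new variables only
renames the atoms.

A \emph{total polynomial search problem} is a polynomial time relation
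$R(w,u)$ such that every $w$ has a \emph{solution} $u$ of length
polynomial in $|w|$. These problems form the class $\TFNP$, and $\FP$
consists of those for which a solution can be found in polynomial time.
We write $R\le R'$, and say that $R$ is \emph{reducible} to $R'$, if $R$
can be solved in polynomial time with an oracle that returns arbitrary
solutions to $R'$. The reduction is \emph{many-one} if it makes at most
one query. A problem in $\TFNP$ is \emph{complete} if all problems in
$\TFNP$ are reducible to it.

We denote by $B$ the bounded arithmetic $I\Delta_0+\Omega_1$, taken in
the language of Buss's theory $T_2$, and by $\EA$ the theory
$I\Delta_0+\exp$; see~\cite{HP}. A $\Pi_1$ sentence is the universal
closure of a bounded formula. Polynomial time relations are formalized by
formulas that are $\Delta^b_1$ in $S^1_2$~\cite{Buss86}, so the totality
of a search problem is a $\Pi_1$ sentence. For a consistent theory $U$
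that contains $B$, we let $\cP(U)$ be the class of problems reducible to
a problem whose totality $U$ proves under some such formalization.

\section{Main result}\label{s-main}

\begin{theorem}\label{t-main}
Let $\pi$ be a quantifier prefix.
\begin{enumerate}
\item[(a)] Suppose that $\pi$ has the form $\exists^*\forall^*$ or
$\exists^*\forall\exists^*$. If $\Phi$ is a consistent prenex sentence,
$\Psi$ has the prefix $\pi$, and $\Phi\vdash\Psi$, then $\HCS(\Psi)$ is
many-one reducible to $\HCS(\Phi)$.
\item[(b)] Suppose that $\pi$ has neither form. For every $R\in\TFNP$
there are a consistent universal sentence $\Phi$ and a logically
equivalent sentence $\Psi$ with the prefix $\pi$ such that
$\HCS(\Phi)\in\FP$ and $R$ is many-one reducible to $\HCS(\Psi)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Consistent sentences with a prefix $\exists^*\forall\exists^*$ and
without equality have finite models, even if they contain function
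symbols. This is the finite model property of the
Gurevich--Maslov--Orevkov class~\cite[Chapter~6]{BGG}. A finite model of
$\Psi$ expands to a model of $\Sk(\Psi)$, and evaluating the atoms in it
solves $\HCS(\Psi)$ in polynomial time.

Now let $\Psi$ be $\exists\bar y\forall\bar z\,\psi(\bar y,\bar z)$. We
may replace $\Phi$ by $\Sk(\Phi)$, so let $\Phi$ be universal with matrix
$\phi$. We use Herbrand's theorem in the form given in~\cite{KPT}. It
provides tuples of terms $\bar t_1,\bar t_2(\bar z_1),\dots,
\bar t_r(\bar z_1,\dots,\bar z_{r-1})$ and a conjunction
$H(\bar z_1,\dots,\bar z_r)$ of instances of $\phi$ such that
\begin{equation}\label{e-kpt}
H\ \to\ \bigvee_{j=1}^r\psi(\bar t_j,\bar z_j)
\end{equation}
is a propositional tautology.

An input of $\HCS(\Psi)$ determines a conjunction
$\bigwedge_{p=1}^N\psi(\bar c,\bar\sigma_p(\bar c))$, where $\bar c$ are
the Skolem constants. Take the tree of depth $r$ in which every inner
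node has $N$ children. We substitute terms for $\bar z_1,\dots,\bar z_r$
while descending from the root. At a node $v$ of depth $j-1$ the terms
for $\bar z_1,\dots,\bar z_{j-1}$ are known, and they turn $\bar t_j$
into a tuple $\bar a_v$. On the edge to the $p$-th child we substitute
$\bar\sigma_p(\bar a_v)$ for $\bar z_j$. Each leaf thus gives an instance
of $H$. Since $r$ is a constant, the tree and all these terms have
polynomial size.

We ask the oracle to satisfy these instances of $H$, and we make all
other atoms false. There must be an inner node $v$ such that
$\psi(\bar a_v,\bar\sigma_p(\bar a_v))$ is true for every $p$. Otherwise
we could walk from the root to a leaf along edges on which these formulas
are false, and so falsify an instance of~(\ref{e-kpt}). We find such a
$v$ and give each atom of the input the value of the atom obtained from
it by substituting $\bar a_v$ for $\bar c$.
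\end{proof}

\begin{proof}[Proof of (b)]
We first describe the idea. The sentence $\Phi$ will say that every word
that has a \emph{token} has a solution. A token for a longer word is
obtained from a token for a shorter one by one of two functions
$h_0,h_1$, but $\Phi$ does not say which. To force a token for a word of
length $n$, an input of $\HCS(\Phi)$ must therefore list exponentially
many terms, and then we have time to solve $R$ by exhaustive search. The
sentence $\Psi$ says in addition that the next token \emph{exists}. This
follows from $\Phi$, but it introduces a Skolem function that names the
token directly.

\medskip
Now we give the details. By padding, we may assume that the solutions for
a word have the same length as the word. We check solutions by a cellular
automaton. Its finite alphabet $\Gamma$ contains symbols
$\triangleright$, $\rej$ and the pairs $(a,g)$ with $a\in\{0,1,\Box\}$,
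$g\in\{0,1\}$. Its rule is a function $\delta:\Gamma^3\to\Gamma$.

Let $w=w_0\dots w_{n-1}$ be a word, put $w_i=\Box$ for $i\ge n$, and let
$u$ be an infinite sequence of bits. The \emph{table} of $(w,u)$ is
defined as follows. Cell $0$ of every row contains $\triangleright$. Cell
$i+1$ of row $0$ contains $(w_i,u_i)$. Cell $i+1$ of row $t+1$ is
obtained by $\delta$ from the cells $i,i+1,i+2$ of row $t$. By simulating
a one-tape Turing machine we get an automaton and a polynomial
$q(n)\ge n$ with the following property. If $u_0\dots u_{n-1}$ is a
solution for $w$, then $\rej$ does not occur in the table. If it is not,
then $\rej$ occurs in a cell $i\le q(n)$ of a row $t\le q(n)$.

We use constants $0,\Lambda$ and unary function symbols $s,e,f_0,f_1$.
The word $w$ is represented by the term
$\hat w:=f_{w_0}\dots f_{w_{n-1}}\Lambda$, position $i$ by $s^i0$, and
row $t$ of the table for $w$ by $s^te\hat w$. The predicates $\In_a$
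describe the letters of a word, $\Bit$ the bits of its solution, and
$\Cell_\gamma$ the table. The predicate $\Act$ marks the words for which
a solution is required. Let $\theta(x,z)$ be the conjunction of the
following formulas, for all $a\in\{0,1,\Box\}$, $b\in\{0,1\}$ and
$\alpha,\beta,\gamma\in\Gamma$.
\begin{enumerate}
\item $\In_\Box(0,\Lambda)$,\quad
$\In_\Box(x,\Lambda)\to\In_\Box(sx,\Lambda)$,\\
$\In_b(0,f_bz)$,\quad $\In_a(x,z)\to\In_a(sx,f_bz)$.
\item $\Act(z)\to\Cell_\triangleright(0,ez)$,\\
$\Act(z)\wedge\In_a(x,z)\wedge\Bit(x,z)\to\Cell_{(a,1)}(sx,ez)$,\\
$\Act(z)\wedge\In_a(x,z)\wedge\neg\Bit(x,z)\to\Cell_{(a,0)}(sx,ez)$.
\item $\Cell_\triangleright(0,z)\to\Cell_\triangleright(0,sz)$,\\
$\Cell_\alpha(x,z)\wedge\Cell_\beta(sx,z)\wedge\Cell_\gamma(ssx,z)
\to\Cell_{\delta(\alpha,\beta,\gamma)}(sx,sz)$.
\item $\neg\Cell_\rej(x,z)$.
\end{enumerate}

\begin{lemma}\label{l-read}
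Given $w$, one can construct in polynomial time a set of instances of
$\theta$ with the following property. In every assignment that satisfies
these instances and $\Act(\hat w)$, the values of $\Bit(s^i0,\hat w)$,
$i<|w|$, form a solution for $w$.
\end{lemma}

\begin{proof}
Write $q$ for $q(|w|)$. Take the instances $\theta(s^i0,\tau)$, where
$i\le 2q$ and $\tau$ is a subterm of $\hat w$ or a term $s^te\hat w$ with
$t\le q$. Consider an assignment as in the statement. Let $u_i$ be the
value of $\Bit(s^i0,\hat w)$ for $i\le 2q$, and $0$ for larger $i$.

By axioms 1 and induction on the subterms of $\hat w$, the atoms
$\In_{w_i}(s^i0,\hat w)$ are true for $i\le 2q$. By axioms 2 and 3 and
induction on $t\le q$, the atom $\Cell_\gamma(s^i0,s^te\hat w)$ is true
whenever $i+t\le 2q$ and $\gamma$ is in cell $i$ of row $t$ of the table
of $(w,u)$. By axiom 4, none of these cells contains $\rej$. Hence $u$
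begins with a solution for $w$.
\end{proof}

\begin{lemma}\label{l-model}
Let $W$ be a set of words with a chosen solution for each of them. There
is a model $M_W$ of $\forall x\forall z\,\theta$ on the set of all terms
in which $\Act$ holds exactly for the terms $\hat w$, $w\in W$. If $W$ is
finite and is given as a list together with the solutions, then atoms can
be evaluated in $M_W$ in polynomial time.
\end{lemma}

\begin{proof}
Function symbols are interpreted by forming terms; the terms may contain
variables and other function symbols. Let $\In_a$ be the least relations
that satisfy axioms 1. They are decidable in polynomial time, and
$\In_a(\sigma,\hat w)$ holds exactly when $\sigma=s^i0$ and $a=w_i$ for
some $i$. For $w\in W$, let $u$ be the chosen solution followed by zeros.
Make $\Bit(s^i0,\hat w)$ true if $u_i=1$. Make
$\Cell_\gamma(s^i0,s^te\hat w)$ true if $\gamma$ is in cell $i$ of row
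$t$ of the table of $(w,u)$. All other atoms with $\Bit$ and
$\Cell_\gamma$ are false.

Axioms 2 and 3 hold by the definition of the table, and axiom 4 holds
because $u$ begins with a solution. As $i$ and $t$ are written in unary,
the required cell can be computed in polynomial time.
\end{proof}

We add unary function symbols $h_0,h_1$ and predicates $\Tok(x,z)$ and
$\Sel(x)$. The first says that $x$ is a token for $z$, and the second
selects one of the two functions. Put
\begin{align*}
\chi(x,y,z)\ :=\ {}&\Tok(x,z)\to\bigl(\Tok(y,f_0z)\wedge\Tok(y,f_1z)\bigr),\\
\phi(x,z)\ :=\ {}&\theta(x,z)\wedge\Tok(0,\Lambda)\wedge
\bigl(\Tok(x,z)\to\Act(z)\bigr)\\
&\wedge\bigl(\neg\Sel(x)\to\chi(x,h_0x,z)\bigr)
\wedge\bigl(\Sel(x)\to\chi(x,h_1x,z)\bigr),
\end{align*}
and
\[
\Phi:=\forall x\forall z\,\phi,\qquad
\Psi_1:=\forall x\exists y\forall z\,(\phi\wedge\chi),\qquad
\Psi_2:=\forall x\forall z\exists y\,(\phi\wedge\chi).
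\]
We have $\Phi\vdash\Psi_1$, because one can take $y=h_1x$ if $\Sel(x)$
holds and $y=h_0x$ otherwise. Also $\Psi_1\vdash\Psi_2$ and
$\Psi_2\vdash\Phi$, so the three sentences are equivalent. To get a model
of them, take $M_W$ with $W$ the set of all words, let $\Sel$ be empty,
and let $\Tok$ consist of the pairs $(h_0^{|w|}0,\hat w)$.

The prefix $\pi$ has at least two universal quantifiers, and an
existential quantifier after the first of them. Hence it contains
$\forall\exists\forall$ or $\forall\forall\exists$ as a subsequence. Let
$\Psi$ be $\Psi_1$ or $\Psi_2$, respectively, with vacuous quantifiers
added to make the prefix $\pi$.

\medskip
We reduce $R$ to $\HCS(\Psi)$. Let $g$ be the Skolem function for $y$. We
substitute $0$ for all vacuous universal variables. Given $w$ of length
$n$, let $\tau_j$ be the subterm of $\hat w$ that represents the last $j$
letters of $w$. Put $\sigma_0:=0$, and let $\sigma_{j+1}$ be the term
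that stands for $y$ in the instance $x=\sigma_j$, $z=\tau_j$. Apart from
vacuous arguments, this term is $g(\sigma_j)$ or $g(\sigma_j,\tau_j)$, so
all these terms have length $O(n^2)$. By induction on $j$, the instances
$(\sigma_j,\tau_j)$, $j\le n$, force $\Tok(\sigma_j,\tau_j)$. Hence they
force $\Act(\hat w)$. We add the instances from Lemma~\ref{l-read} and
read a solution for $w$ from any satisfying assignment.

\medskip
It remains to solve $\HCS(\Phi)$ in polynomial time. Given an input, let
$X$ be the set of terms substituted for $x$. For a term $\rho$, let
$\nu(\rho)$ be the number of terms in $X$ that are obtained from $\rho$
by zero or more applications of $h_0$ and $h_1$. Then
$\nu(h_0\rho)+\nu(h_1\rho)\le\nu(\rho)$. Put $\rho_0:=0$ and
$\rho_{j+1}:=h_{b_j}\rho_j$, where $b_j$ is chosen so that
$\nu(\rho_{j+1})\le\nu(\rho_j)/2$. For some $\ell\le\log_2|X|+1$ we get
$\nu(\rho_\ell)=0$, and in particular $\rho_\ell\notin X$.

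Let $W$ be the set of all words of length at most $\ell$. There are
$O(|X|)$ such words, and each has $O(|X|)$ candidate solutions. So we can
find solutions for all of them in polynomial time. Expand $M_W$ by
\[
\Sel:=\{\rho_j\ ;\ j<\ell,\ b_j=1\},\qquad
\Tok:=\{(\rho_j,\hat w)\ ;\ j\le\ell,\ |w|=j\}.
\]
In this structure $\phi(\sigma,\tau)$ holds for all terms $\tau$ and all
$\sigma\ne\rho_\ell$. Thus it satisfies every instance in the input, and
we output the values that it gives to the atoms.
\end{proof}

If $\TFNP=\FP$, then all total polynomial search problems are reducible
to one another. Together with part (b), this gives the answer to the
first question.

\begin{corollary}
The statement ``for all consistent prenex sentences $\Phi$ and $\Psi$, if
$\Phi\vdash\Psi$, then $\HCS(\Psi)\le\HCS(\Phi)$'' is equivalent to
$\TFNP=\FP$. This remains true if $\Psi$ is restricted to any one prefix
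that is not of the form $\exists^*\forall^*$ or
$\exists^*\forall\exists^*$.
\end{corollary}

Below we will also use the sentence without tokens,
\[
\Theta_R\ :=\ \forall x\forall z\,\bigl(\theta(x,z)\wedge\Act(\Lambda)\wedge
(\Act(z)\to\Act(f_0z)\wedge\Act(f_1z))\bigr).
\]
It is consistent by Lemma~\ref{l-model}, and $R\le\HCS(\Theta_R)$ by
Lemma~\ref{l-read}. This is the main theorem of~\cite{P15}, with two
variables.

\section{The search problems of a theory}\label{s-class}

Since the complexity of $\HCS(\Phi)$ depends on how $\Phi$ is written, we
follow Pudl\'ak's proposal and take all consequences together.

\begin{definition}
For a consistent theory $T$, let $\cH(T)$ be the class of problems in
$\TFNP$ that are reducible to $\HCS(\alpha)$ for some prenex sentence
$\alpha$ provable in $T$.
\end{definition}

Allowing conjunctions of prenex sentences gives the same class. Indeed,
if we write the prefixes of the conjuncts one after another, the Skolem
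functions only acquire extra arguments, and a reduction can fill these
with a fixed term.

Let $\Con_n(T)$ be the $\Pi_1$ sentence saying that the first $n$ axioms
of $T$ have no sequent calculus refutation in which all formulas have
logical depth at most $n$. A theory is \emph{sequential} if it can code
finite sequences of arbitrary elements; see~\cite{HP}. The usual
arithmetical theories extending $B$ and the usual set theories are
sequential.

\begin{theorem}\label{t-class}
If a consistent theory $T$ interprets $U$, then $\cH(U)\subseteq\cH(T)$.
If $T$ is consistent and sequential, then
\[
\cH(T)\ =\ \cP\bigl(\EA+\{\Con_n(T)\ ;\ n\in\mathbb N\}\bigr).
\]
\end{theorem}

Interpretations are relative, one-dimensional and without parameters. We
will use the following known facts.
\begin{enumerate}
\item[(F1)] $\EA$ proves that if a conjunction of instances of the matrix
of $\Sk(\alpha)$ is unsatisfiable, then the prenex sentence $\alpha$ has
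a cut-free refutation. This is the elementary direction of Herbrand's
theorem: one refutes the conjunction by truth tables, replaces Skolem
terms by variables, and introduces the quantifiers~\cite{Buss95,HP}.
\item[(F2)] A sequential theory $T$ interprets $B+\Con_n(T)$ for every
$n$. This is due to Pudl\'ak~\cite{P85}; see also~\cite{V11}.
\item[(F3)] If $\xi,\xi'$ are $\Pi_1$ sentences and $\EA+\xi\vdash\xi'$,
then $B+\xi$ interprets $B+\xi'$. This goes back to Wilkie and
Paris~\cite{WP}; see~\cite[Chapter~V]{HP}.
\end{enumerate}

We recall the argument for (F3). Let $\xi'$ be $\forall x\,\eta(x)$ with
$\eta$ bounded, and let $2_l(x)$ be the $l$ times iterated exponential.
For some $l$, the theory $B+\xi$ proves that $\eta(x)$ holds whenever
$2_l(x)$ exists. Otherwise compactness gives a model of $B+\xi$ with an
element $c$ such that $\neg\eta(c)$ holds and all $2_l(c)$ exist, and the
cut determined by these elements is a model of $\EA+\xi+\neg\xi'$. By
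Solovay's method of shortening cuts, $B$ defines a cut that is closed
under its operations and on which $2_l$ is defined. This cut satisfies
$B+\xi'$.

\begin{proof}[Proof of the first part of Theorem~\ref{t-class}]
Let $\alpha$ be a prenex theorem of $U$ and let $\phi(\bar x)$ be the
matrix of $\Sk(\alpha)$. Suppose that the interpretation has the domain
$D(x)$, a formula $P^I$ for each relation symbol $P$, and a formula
$F^I(\bar x,y)$ for the graph of each function symbol $F$. We will find a
theorem $\beta$ of $T$ whose Skolem form expresses all this without
quantifiers.

For every formula $\eta(\bar x,y)$, the \emph{choice sentence}
\[
\forall\bar x\exists y\,\bigl(\exists y'\,\eta(\bar x,y')\to\eta(\bar x,y)\bigr)
\]
is logically valid. We put it in prenex form, keeping
$\forall\bar x\exists y$ in front. Its Skolem form then has a function
symbol $g$ for which it proves
$\exists y\,\eta(\bar x,y)\equiv\eta(\bar x,g(\bar x))$. Let $\beta$ be
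the conjunction of prenex forms of the following theorems of $T$.
\begin{enumerate}
\item[(i)] The finitely many sentences saying that $D$, $P^I$ and $F^I$
define a structure for the language of $\alpha$.
\item[(ii)] The translation of $\alpha$, written with the prefix of
$\alpha$ in front and with the relativizations to $D$ moved inside.
\item[(iii)] The choice sentences for $D(y)$, for the formulas
$D(y)\wedge F^I(\bar x,y)$, and for all $\eta$ such that $\exists y\,\eta$
is a subformula of $D$ or of some $P^I$. Here $\forall$ is written as
$\neg\exists\neg$.
\end{enumerate}

By (iii), $\Sk(\beta)$ proves that $D$ and $P^I$ are equivalent to open
formulas $D^*$ and $P^*$. It also has a constant $d$ that satisfies
$D^*$. Every function symbol $F$ of $\Sk(\alpha)$ has a counterpart $F^*$
of the same arity in $\Sk(\beta)$. For the symbols of $\alpha$ it comes
from (iii), and for the Skolem symbols from (ii). In every model of
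$\Sk(\beta)$, the set $D^*$ with the operations $F^*$ and the relations
$P^*$ is a model of $\Sk(\alpha)$. Therefore $\Sk(\beta)$ proves the
universal closure $\gamma$ of the conjunction of the formulas
\[
D^*(d),\qquad
\bigwedge_iD^*(x_i)\to D^*(F^*(\bar x)),\qquad
\bigwedge_iD^*(x_i)\to\phi^*(\bar x),
\]
where $\phi^*$ results from $\phi$ by replacing each $F$ by $F^*$ and
each $P$ by $P^*$. By Theorem~\ref{t-main}(a), applied to $\Sk(\beta)$,
we have $\HCS(\gamma)\le\HCS(\beta)$.

Finally, we reduce $\HCS(\alpha)$ to $\HCS(\gamma)$. For a term $\tau$,
let $\tau^*$ result from replacing all variables by $d$ and each $F$ by
$F^*$. The length of $\tau^*$ is linear in that of $\tau$. Given an
input, we take the instances of the second formula for all its subterms,
and the instances of the third formula for its tuples. A satisfying
assignment makes $D^*(\tau^*)$ true for all subterms $\tau$. Hence it
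makes $\phi^*(\bar\tau^*)$ true for the given tuples $\bar\tau$. We give
each atom $P(\bar\sigma)$ the value of $P^*(\bar\sigma^*)$.
\end{proof}

\begin{lemma}\label{l-PH}
If $U$ is a consistent extension of $B$, then $\cP(U)\subseteq\cH(U)$.
\end{lemma}

\begin{proof}
Suppose that $U$ proves the totality of $R$. We construct the automaton
of Section~\ref{s-main} from a machine that computes the given
formalization of $R$ provably in $B$. By bounded minimization, $U$ proves
that every word has a least solution. Let $W$ be the set of all words,
with these solutions. The terms of $M_W$ are coded by strings, and its
relations are defined by bounded formulas. The verification of the axioms
in Lemma~\ref{l-model} uses only the defining equations of the table and
the correctness of the automaton, both of which $B$ proves. Thus $U$
interprets $\Theta_R$, and $R\in\cH(\Theta_R)\subseteq\cH(U)$.
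\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{t-class}]
Let $\alpha$ be a prenex theorem of $T$, and fix a proof of it. Argue in
$\EA$. By (F1), an input of $\HCS(\alpha)$ without a solution gives a
cut-free refutation of $\alpha$. Combined with the fixed proof, it
contradicts $\Con_n(T)$ for some $n$ that depends only on that proof.
Hence $\EA+\Con_n(T)$ proves the totality of $\HCS(\alpha)$.

Conversely, let $\xi$ express the totality of $R$, and suppose that
$\EA+\Con_n(T)\vdash\xi$. By (F2) and (F3), $T$ interprets $B+\xi$. By
Lemma~\ref{l-PH} and the first part of the theorem,
$R\in\cH(B+\xi)\subseteq\cH(T)$.
\end{proof}

Peano Arithmetic and Zermelo--Fraenkel set theory prove all their
statements $\Con_n$. For these theories we get a description of the
provably total search problems in terms of pure logic.

\begin{corollary}
$\cH(\mathit{PA})=\cP(\mathit{PA})$. If $\mathit{ZF}$ is consistent, then
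$\cH(\mathit{ZF})=\cP(\mathit{ZF})$.
\end{corollary}

{\it Example.} Let $Q$ be Robinson's arithmetic, written as a universal
sentence with a predecessor function. A term of length $n$ has a value
with $O(n)$ bits if we set its variables to $0$. So evaluation in
$\mathbb N$ shows that $\HCS(Q)\in\FP$. But $Q$ interprets $B$ on a
cut~\cite{HP}, so (F3) and Lemma~\ref{l-PH} give
$\cP(\EA)\subseteq\cH(Q)$. Thus the theorems of $Q$ already give problems
that are hard for {\bf PLS}, {\bf PPA} and {\bf PPP}.

\bigskip
The same gap appears at every level of logical strength.

\begin{proposition}
Every consistent finitely axiomatized sequential theory $T$ is mutually
interpretable with a universal sentence $\Phi$ such that
$\HCS(\Phi)\in\FP$. In particular, $\cH(\Phi)=\cH(T)$.
\end{proposition}

\begin{proof}
For large $n$, the theory $B+\Con_n(T)$ interprets $T$~\cite{V17}, and
(F2) gives the converse. By~\cite{GD}, $\EA$ proves that $\Con_n(T)$ is
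equivalent to a sentence $\xi$ of the form
$\forall\bar x\ p(\bar x)\ne p'(\bar x)$, where $p,p'$ are terms of $Q$.
By (F3), $T$ is mutually interpretable with $B+\xi$. Since $\xi$ is
preserved on cuts, $B+\xi$ is mutually interpretable with
$\Phi:=Q\wedge\xi$. As $\xi$ is true, evaluation in $\mathbb N$ solves
$\HCS(\Phi)$.
\end{proof}

\section{Provably total search problems and $\cH(T)$}

We turn to the second question. In this section theories are finitely
axiomatized, contain $\EA$, and are \emph{sound}, which means that their
arithmetical theorems are true. The problem $\HCS(T)$ depends on the
axioms chosen for $T$, and any theorem can be added to them. Hence the
answer is positive for all axiomatizations of $T$ exactly when
$\cH(T)=\cP(T)$. By Theorem~\ref{t-class}, this asks whether the
statements $\Con_n(T)$ give any search problems beyond those of $T$.

The existence of arbitrarily strong negative instances is equivalent to
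Pudl\'ak's conjecture on complete problems.

\begin{proposition}\label{p-neg}
$\TFNP$ has no complete problem if and only if every theory $S$ has an
extension $T$, possibly in a larger language, such that
$\HCS(T)\notin\cP(T)$.
\end{proposition}

\begin{proof}
If $R$ is complete and $S$ proves its totality, then $\cP(T)=\TFNP$ for
every extension $T$ of $S$.

Suppose that there is no complete problem. All problems in $\cP(S)$ are
reducible to a single total problem. Its input consists of an $S$-proof
of the totality of a problem, an input of that problem, and enough
padding. Hence some $R\in\TFNP$ is not in $\cP(S)$. Let
$T:=S\wedge\Theta_R$, where $\Theta_R$ is written with new symbols. Every
countable model of $S$ expands to a model of $T$, because $\Theta_R$ has
a countably infinite model. Thus $T$ is sound and $\cP(T)=\cP(S)$, while
$R\le\HCS(T)$.
\end{proof}

One might expect that G\"odel's theorem makes the answer negative for
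every $T$. We show that this expectation conflicts with a lower bound on
the lengths of proofs.

\begin{theorem}\label{t-pos}
Let $S$ be a theory in the language of arithmetic. Assume that there are
$\epsilon>0$ and tautologies $\tau_1,\tau_2,\dots$, with $\tau_n$
computable in time polynomial in $n$, such that for all large $n$ the
sentence ``$\tau_n$ is a tautology'' has no proof of length at most
$2^{n^\epsilon}$ in $\EA+\Con(S)$. Then there is a true $\Pi_1$ sentence
$\xi$ such that $T:=S+\xi$ satisfies $\cH(T)=\cP(T)$. Moreover, for every
prenex theorem $\alpha$ of $T$, the theory $T$ proves the totality of
some formalization of $\HCS(\alpha)$.
\end{theorem}

The assumption is a strong quantitative form, for one proof system, of
the conjecture that no proof system is optimal~\cite{KP}. For $S=\EA$,
natural candidates for $\tau_n$ are the tautologies saying that
$\mathit{ZF}$ has no contradiction of length $n$.

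The sentence $\xi$ will be self-referential, in the tradition of Rosser.
Hrube\v s (see~\cite{P17}) and Freund and Pakhomov~\cite{FP} found true
unprovable sentences whose addition does not make finite consistency
statements harder to prove. Our aim is different: the new theory has to
capture its own Herbrand problems. The theorem shows that, under its
assumption, passing from $T$ to these problems is not always a jump in
the sense studied for proof systems in~\cite{Kh,Eg}.

\begin{proof}
For a sentence $\xi$ we define a search problem $J_\xi$. An input $x$
consists of a prenex sentence $\alpha$, a proof of $\alpha$ in $S+\xi$,
an input of $\HCS(\alpha)$, and padding that makes $x$ longer than the
conjunction to be satisfied. The solutions are the satisfying
assignments. For every other string $x$, the empty string is the
solution. Solutions have length at most $|x|$ and can be checked in time
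polynomial in $|x|+|\xi|$. By (F1),
\begin{equation}\label{e-J}
\EA\ \vdash\ \forall\xi\,\bigl(\Con(S+\xi)\to J_\xi\text{ is total}\bigr).
\end{equation}
The diagonal lemma with a parameter gives sentences $\xi_k$ such that
$\EA$ proves, uniformly in $k$,
\begin{equation}\label{e-fix}
\xi_k\ \equiv\ \forall x\,\bigl(J_{\xi_k}\text{ has a solution for }x\ \vee\
\exists j\le|x|^k\ (\tau_j\text{ is not a tautology})\bigr).
\end{equation}
For a fixed $k$, the right-hand side is a $\Pi_1$ sentence that states
the totality of a polynomial search problem. We will show that $\xi_k$ is
true for all large $k$.

\medskip
\noindent{\it Claim.} The theory $\EA+\Con(S)$ proves the following. For
all $k$ and $m$, if $m$ is the least length of an input for which
$J_{\xi_k}$ has no solution, then $\tau_{m^k}$ is a tautology.

\medskip
To prove the claim, argue in that theory. Suppose that $m$ is this least
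length and that $\tau_{m^k}$ is not a tautology. Consider the sentence
``all inputs of $J_{\xi_k}$ of length less than $m$ have solutions, and
$\tau_{m^k}$ is not a tautology''. It is a true $\Sigma_1$ sentence, so
$S$ proves it. By~(\ref{e-fix}), $S$ also proves that it implies $\xi_k$:
the first disjunct holds for $|x|<m$ and the second for $|x|\ge m$. Thus
$S\vdash\xi_k$, and $\Con(S)$ gives $\Con(S+\xi_k)$. By~(\ref{e-J}),
$J_{\xi_k}$ is total, contrary to the choice of $m$. This proves the
claim.

Now suppose that $\xi_k$ is false. Then $J_{\xi_k}$ has an input without
a solution. Let $m$ be the least length of such an input, and put
$n:=m^k$. We have $m\ge2$, so $n\ge2^k$. The hypothesis of the claim for
these $k$ and $m$ can be verified by exhaustive search, which gives an
$\EA$-proof of length $(2^mk)^{O(1)}$. The computation of $\tau_n$ can be
verified by a proof of length $n^{O(1)}$. Hence $\EA+\Con(S)$ proves that
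$\tau_n$ is a tautology by a proof of length at most
\[
\bigl(n\cdot2^{n^{1/k}}\bigr)^c,
\]
where $c$ does not depend on $k$. If $k$ is large, then $n$ is large and
this bound is less than $2^{n^\epsilon}$, contrary to the assumption.

So we can fix $k$ such that $\xi:=\xi_k$ is true. Then $T=S+\xi$ is
sound. Let $\alpha$ be a prenex theorem of $T$. By~(\ref{e-fix}), $T$
proves that for every input of $\HCS(\alpha)$ there is a satisfying
assignment, or else an assignment that falsifies some $\tau_j$ with $j$
polynomially bounded. The second alternative never occurs. Hence this
disjunction is a formalization of $\HCS(\alpha)$, and its totality is
provable in $T$. Thus $\cH(T)\subseteq\cP(T)$, and Lemma~\ref{l-PH} gives
the other inclusion.
\end{proof}

This does not contradict G\"odel's theorem, because $T$ need not prove
that the new formalization agrees with the natural one.

\section{From reducibility to provability}

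A single reduction between Herbrand consistency search problems says
nothing about provability, since sentences of any strength can have
problems in $\FP$. The situation changes if we ask for reductions that
survive the addition of further axioms. For consistent universal
sentences $\Phi$ and $\Psi$, write $\Psi\preceq\Phi$ if
\[
\HCS(\Psi\wedge\Theta)\ \le\ \HCS(\Phi\wedge\Theta)
\]
for every universal sentence $\Theta$ that is consistent with each of
$\Phi$ and $\Psi$.

\begin{theorem}\label{t-conv}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\TFNP$ has no complete problem.
\item[(ii)] For all consistent universal sentences $\Phi$ and $\Psi$, we
have $\Psi\preceq\Phi$ if and only if $\Phi\vdash\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t-main}(a), $\Phi\vdash\Psi$ always implies
$\Psi\preceq\Phi$.

Assume (i), let $\Psi$ be $\forall\bar y\,\psi(\bar y)$, and suppose that
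$\Phi\not\vdash\Psi$. For new constants $\bar c$, the sentence
$\Phi':=\Phi\wedge\neg\psi(\bar c)$ is consistent. Choose $R\in\TFNP$
that is not reducible to $\HCS(\Phi')$. Write $\Theta_R$ with new
symbols, and let $\Theta$ be the universal form of
$\psi(\bar c)\to\Theta_R$.

Since $\Phi'\vdash\Phi\wedge\Theta$, the sentence $\Phi\wedge\Theta$ is
consistent and $\HCS(\Phi\wedge\Theta)\le\HCS(\Phi')$. The sentence
$\Psi\wedge\Theta$ is also consistent. Indeed, $\Psi$ and $\Theta_R$ have
disjoint languages and no built-in equality, so they have a common model
on the product of the universes of their models. Moreover,
$\Psi\wedge\Theta\vdash\Theta_R$, so $R\le\HCS(\Psi\wedge\Theta)$. Hence
$\Psi\preceq\Phi$ fails.

Conversely, suppose that $R$ is complete. Let $\Phi:=\Theta_R$ and let
$\Psi$ be an atomic sentence with a new relation symbol. Then
$\HCS(\Phi\wedge\Theta)$ is complete for every $\Theta$ consistent with
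$\Phi$. So $\Psi\preceq\Phi$, although $\Phi\not\vdash\Psi$.
\end{proof}

\section{Conclusions}

Unless $\TFNP=\FP$, the complexity of Herbrand consistency search is a
property of the way a sentence is written. One existential quantifier,
which could be replaced by a choice between two terms, can raise it from
polynomial time to any level of $\TFNP$. The class $\cH(T)$ does not have
this defect, and for sequential theories it is determined by the
restricted consistency statements.

Our answer to the second question is less complete. The positive
instances need an assumption, and both the positive and the negative
instances are constructed for the purpose. For natural theories the
question remains open.

\begin{problem}
Is $\cH(T)\ne\cP(T)$ for natural finitely axiomatized theories such as
$I\Sigma_1$ or $\mathit{ACA}_0$? Can one prove, without any assumption,
that $\cH(T)=\cP(T)$ for some sound finitely axiomatized extension $T$ of
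$\EA$?
\end{problem}

The construction in Theorem~\ref{t-main}(b) uses function symbols.
Without them more prefixes have the finite model property, for example
$\exists^*\forall\forall\exists^*$~\cite{BGG}, so the boundary is
different.

\begin{problem}
For which prefixes does provability imply reducibility if $\Psi$ has no
function symbols?
\end{problem}

\end{document}
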